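\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Laguerre potentials with arbitrary weights]
{Negative powers of Laguerre operators with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-weight $L^p-L^q$ estimates, $1<p<q<\infty$, for negative powers of Laguerre
operators, the weights being arbitrary measures. A necessary condition of Muckenhoupt type
comes from minorants $u(x)v(y)$ of the potential kernel. We prove that it is sufficient in
dimensions one and two, for all powers and all type indices, and likewise for the harmonic
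oscillator and for planar Bessel potentials. For Laguerre operators in dimension $d$ it is
sufficient when $\max(q/p,p'/q')>d+1$. On the other hand, for every pair $p<q$ it is
insufficient in all large dimensions, and already for $d=5$ if $q$ is close to $p$.
The main tool is a \emph{planarity principle}, which solves the two-weight problem for the
kernel $e^{-\rho(x,y)}$ for every geodesic metric $\rho$ in the plane.
\end{abstract}

\maketitle

\section{Introduction}

The Riesz potential of order $0<\sigma<d$ is the integral operator on $\R^d$ with the kernel
$|x-y|^{\sigma-d}$. Its action on Lebesgue spaces with power weights is described by the theorems
of Hardy-Littlewood-Sobolev and Stein-Weiss. The general two-weight problem goes further.
Given a kernel $K\ge0$ and $\sigma$-finite Borel measures $\omega,\nu$, one asks when the least
constant $\|K\|$ in
\begin{equation}\label{two}
\bigg\|\int K(\cdot,y)f(y)\,d\nu(y)\bigg\|_{L^q(\omega)}\le \|K\|\,\|f\|_{L^p(\nu)},
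\qquad f\ge0,
\end{equation}
is finite. For Riesz potentials and $p\le q$, Sawyer \cite{S2} answered this in terms of testing
conditions. If $p<q$, the answer can be put in a simpler form, see \cite{GGKK,SW}.

\begin{theor}[Gabidzashvili and Kokilashvili]\label{thm:GK}
Let $0<\sigma<d$, $1<p<q<\infty$ and $K(x,y)=|x-y|^{\sigma-d}$. Then $\|K\|<\infty$ if and only if
$$
\sup_{z\in\R^d,\,r>0}\omega(B(z,r))^{1/q}
\bigg(\int (r+|y-z|)^{(\sigma-d)p'}d\nu(y)\bigg)^{1/p'}<\infty,
$$
and the same holds with $(\omega,q)$ and $(\nu,p')$ interchanged.
\end{theor}

These conditions test \eqref{two} on product functions lying below the kernel. For any $K$ put
\begin{equation}\label{muck}
[K]=\sup\big\{\|u\|_{L^q(\omega)}\|v\|_{L^{p'}(\nu)} :\ u,v\ge0,\ \
u(x)v(y)\le K(x,y)\ \text{for all }x,y\big\}.
\end{equation}
Clearly $[K]\le\|K\|$. For the kernel of the Hardy operator, $[K]<\infty$ is Muckenhoupt's
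condition. Theorem \ref{thm:GK} shows that $[K]<\infty$ is sufficient for Riesz potentials.
The theory extends to kernels whose reciprocals are quasi-metrics \cite{VW}, but this assumption
rules out exponential decay in the plane.

Negative powers of the harmonic oscillator and of Laguerre operators have exponentially decaying
kernels. Bongioanni and Torrea \cite{BT} found $L^p-L^q$ bounds for the former. Nowak and Stempak
\cite{NS1} gave sufficient conditions for two power weights in the Hermite, Laguerre and Dunkl
settings, and observed that these conditions are not optimal. Their later papers \cite{NS2,NS3}
contain two-sided kernel estimates, with different constants in the exponents of the upper and
lower bounds. Larger classes of weights adapted to Schr\"odinger operators appear in
\cite{BHS,Ba}, and the trace inequality for Bessel potentials, which involves one general measure,
is characterized in \cite{KS}. We know of no earlier characterization of \eqref{two} with two
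general measures for these operators in dimension $d\ge2$.

In this paper we solve the problem for $1<p<q<\infty$ in dimensions one and two: the Hermite and
Laguerre potential kernels $\K$ satisfy $\|\K\|\simeq[\K]$ for all $\omega$ and $\nu$.
In higher dimensions the answer depends on the number
$$
\chi=\max(q/p,\ p'/q')>1.
$$
For Laguerre operators the same criterion is valid if $\chi>d+1$. It is false if $d\ge5$ and
$\chi$ is below a threshold of order $\sqrt d$. The obstruction is that the two-weight problem then
contains incidence problems of Szemer\'edi-Trotter type.

We write $\K=\A e^{-\rho}$, where $\rho$ is the Agmon distance, and treat the factors separately.
The amplitude $\A$ is removed by repeated use of the halving argument of Christ and Kiselev
\cite{CK}; this resembles the treatment of semilinear graphs in \cite{BCSTT}. The factor $e^{-\rho}$
is the main difficulty. We handle it by proving that the geodesics joining a random sample of points
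form, after thinning, a planar graph. The sampling scheme comes from Clarkson and Shor \cite{CS}.
The closest analytic result known to us concerns the two-dimensional Hardy operator, for which
Stepanov and Ushakova \cite{SU}, refining Sawyer \cite{S1}, showed that one Muckenhoupt type
condition suffices when $p<q$.

Section \ref{sec:ker} contains estimates of the potential kernels with the exact exponential
factor. The main results are stated in Section \ref{sec:main}. The amplitude is dealt with in
Section \ref{sec:split}. Section \ref{sec:plan} establishes the planarity principle, and Section
\ref{sec:high} concerns higher dimensions. In Section \ref{sec:final} we discuss Bessel potentials,
the Laplace transform and the cases left open.

Throughout, $1<p<q<\infty$, primes denote conjugate exponents, $|\cdot|$ is the Euclidean norm,
$\R^d_+=(0,\infty)^d$ and $s_\pm=\max(\pm s,0)$. All sets and functions are Borel. A \emph{box}
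is a product set $A\times B$, and $(u\otimes v)(x,y)=u(x)v(y)$. The constants in $\lesssim$ and
$\simeq$ may depend on $d,\alpha,\sigma,p,q$, but never on the measures.

\section{Hermite and Laguerre potential kernels}\label{sec:ker}

We consider two settings. In the Hermite setting $\Omega=\R^d$ and the operator is $-\Delta+|x|^2$.
In the Laguerre setting $\Omega=\R^d_+$, $\alpha\in(-1,\infty)^d$, and the operator is
$$
-\Delta+|x|^2-\sum_{i=1}^d\frac{2\alpha_i+1}{x_i}\,\partial_i,
$$
acting in $L^2(d\mu_\alpha)$, $d\mu_\alpha=\prod x_i^{2\alpha_i+1}dx$, with the self-adjoint
extension determined by the Laguerre functions of convolution type. Put
$$
a=|x-y|,\qquad b=|x+y|,\qquad S=\tfrac12(|x|^2+|y|^2),\qquad P=\langle x,y\rangle,
$$
$$
E=S\coth 2t-\frac{P}{\sinh 2t}=\tfrac14\big(a^2\coth t+b^2\tanh t\big).
$$
The heat kernels $G_t(x,y)$ in the two settings are, see \cite{NS1},
$$
(2\pi\sinh2t)^{-d/2}e^{-E}\quad\text{and}\quad
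(\sinh 2t)^{-d}e^{-S\coth2t}\prod_{i=1}^d(x_iy_i)^{-\alpha_i}
I_{\alpha_i}\Big(\frac{x_iy_i}{\sinh2t}\Big).
$$
The power $-\sigma$ of the operator, $\sigma>0$, has the kernel
$$
\K(x,y)=\frac1{\Gamma(\sigma)}\int_0^\infty G_t(x,y)\,t^{\sigma-1}dt .
$$

Since $z^{-\beta}I_\beta(z)\simeq e^z(1+z)^{-\beta-1/2}$ for $\beta>-1$, we have
$G_t(x,y)\simeq V(\sinh2t)e^{-E}$, where
$$
V(s)=s^{-d/2}\prod_{i=1}^d(x_iy_i+s)^{-\alpha_i-1/2}.
$$
Here and below the product is omitted in the Hermite setting. Logarithmic differentiation gives
$C,\epsilon>0$, independent of $x$ and $y$, such that
\begin{equation}\label{V}
(s/s')^{C}V(s)\le V(s')\le(s/s')^{\epsilon}V(s),\qquad 0<s\le s'.
\end{equation}
Define
$$
\rho(x,y)=\begin{cases}\frac12ab=\sqrt{S^2-P^2},&P\ge0,\\ S,&P<0,\end{cases}
\qquad\qquad \A=e^{\rho}\K,
$$
and let $W(w)=w^{-1}V(1/w)\big(\log(1+1/w)\big)^{\sigma-1}$.

\begin{propo}\label{pro:ker}
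Fix $c\ge1$. The following hold with constants depending also on $c$.
\begin{itemize}
\item[(i)] If $\rho\ge1/c$, then
$$
\A\simeq\ell\,W(\ell+P_+/\rho),\qquad \ell=(\sqrt\rho+P_-)^{-1}.
$$
\item[(ii)] If $\rho\le c$, then
$$
\A\simeq\int_{\tau_1}^{\tau_2}V(t)\,t^{\sigma-1}dt,\qquad
\tau_2=(1+b)^{-2},\quad \tau_1=\min(a^2,\tau_2/2).
$$
\end{itemize}
\end{propo}

\begin{proof}
(i) Substitute $r=\log\coth t$. Then $\sinh r=1/\sinh2t$, $|dt/dr|=1/(2\sinh r)$ and
$t\simeq\log(1+1/\sinh r)$, so
$$
\A\simeq\int_0^\infty e^{-(E-\rho)}W(\sinh r)\,dr .
$$
With $\sinh r_0=P_+/\rho$ we have $E=\rho\cosh(r-r_0)+P_-\sinh(r-r_0)$, and $r_0=0$ if $P_->0$.
As $\ell\lesssim1$, it follows that $E-\rho\lesssim1$ for $0\le r-r_0\le2\ell$, and that
\begin{equation}\label{E}
1+E-\rho\gtrsim|r-r_0|/\ell+e^{|r-r_0|},\qquad r>0.
\end{equation}
Put $r_1=r_0+\ell$, so that $\sinh r_1\simeq\ell+P_+/\rho$. By \eqref{V},
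\begin{equation}\label{W}
W(\sinh r)\lesssim\big(1+|r-r_1|/\ell\big)^Ce^{C|r-r_1|}\,W(\sinh r_1),\qquad r\ge\ell,
\end{equation}
and the two values of $W$ are comparable for $r_1\le r\le r_1+\ell$. Integration over the last
interval gives the lower bound. By \eqref{E} and \eqref{W}, the integral over $r\ge\ell$ is
$\lesssim\ell\,W(\sinh r_1)$. Finally, \eqref{V} gives
$\int_0^\ell W(\sinh r)\,dr\lesssim\ell\,W(\sinh\ell)$. The loss in \eqref{W} at $r=\ell$ is
absorbed by \eqref{E}, because $|r-r_0|\ge r_0-\ell$ for $r\le\ell$.

(ii) Here $\A\simeq\K$ and $a^2\lesssim\tau_2$. For $t\le1$ we have $E\simeq a^2/t+b^2t$ and
$V(\sinh 2t)\simeq V(t)$. Thus $E\lesssim1$ on $[\tau_1,\tau_2]$, which gives the lower bound.
Moreover, $1+E\gtrsim\tau_1/t+t/\tau_2$ for $t\le1$. By \eqref{V}, the integrals over $(0,\tau_1)$
and $(\tau_2,1)$ are therefore controlled by those over $(\tau_1,2\tau_1)$ and $(\tau_2/2,\tau_2)$.
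Again by \eqref{V}, the integral over $t\ge1$ is
$\lesssim V(1)e^{-b^2/8}\lesssim\tau_2^\sigma V(\tau_2)$.
\end{proof}

In dimensions $d\le2$ the function $\rho$ is a geodesic metric on $\Omega$. To see this, identify
$\R^2$ with $\mathbb C$. The map $x\mapsto x^2/2$ shows that the plane with the length element
$|x|\,|dx|$ is a flat cone of total angle $4\pi$, and $\rho$ is the distance on this cone. The same
map takes $(\R^2_+,\rho)$ isometrically onto the Euclidean upper half-plane. For $d=1$ the map
$x\mapsto x|x|/2$ is an isometry onto a line or a half-line.

\section{Two-weight estimates for the potential operators}\label{sec:main}

The estimate $L^p(U_1d\mu_\alpha)\to L^q(U_2d\mu_\alpha)$ for the potential operator is
\eqref{two} with $K=\K$, $\omega=U_2\,\mu_\alpha$ and $\nu=U_1^{1-p'}\mu_\alpha$. In the results
below, $\sigma>0$ and $\alpha\in(-1,\infty)^d$ are arbitrary.

\begin{theor}\label{thm:plane}
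Let $d\le2$ and $1<p<q<\infty$. In both the Hermite and the Laguerre setting,
$$
[\K]\le\|\K\|\lesssim[\K]
$$
for all $\sigma$-finite Borel measures $\omega,\nu$ on $\Omega$. More precisely,
\begin{equation}\label{zform}
\|\K\|\simeq\sup_{z\in\Omega}\ \sup_{u\otimes v\le\A}
\big\|u\,e^{-\rho(\cdot,z)}\big\|_{L^q(\omega)}\big\|v\,e^{-\rho(z,\cdot)}\big\|_{L^{p'}(\nu)}.
\end{equation}
\end{theor}

\begin{theor}\label{thm:high}
In the Laguerre setting, in any dimension $d$, we have $\|\K\|\simeq[\K]$ for all $\sigma$-finite
Borel measures $\omega,\nu$, provided that $\chi>d+1$.
\end{theor}

Some restriction on the exponents is unavoidable here.

\begin{theor}\label{thm:neg}
Let $m\ge1$ be an integer, $d\ge2+m(m+5)/2$ and $1<\chi<1+m/2$. In both settings there are locally
finite measures $\omega,\nu$ for which $[\K]<\infty$ and $\|\K\|=\infty$. In particular, this happens
for $d\ge5$ if $\chi<3/2$, and for any given $p<q$ if $d$ is large enough.
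\end{theor}

Multiplying a kernel by a strictly positive product $u\otimes v$ has the same effect on $\|K\|$ and
on $[K]$ as replacing $\omega,\nu$ by $u^q\omega$, $v^{p'}\nu$. The potential kernel for Laguerre
expansions of Hermite type is $\K(x,y)\prod(x_iy_i)^{\alpha_i+1/2}$, so the three theorems cover that
system too. They are proved in Sections \ref{sec:plan} and \ref{sec:high}.

\section{Splitting of the amplitude}\label{sec:split}

Call a family of boxes \emph{sufficient} if $\|H\|\lesssim\sup\|H\one_{A\times B}\|$ for all kernels
$H\ge0$ and all measures, the supremum being taken over the family. The next lemma is a form of the
argument in \cite{CK}.

\begin{lemma}\label{lem:CK}
Let $\phi_1(x)$ and $\phi_2(y)$ be real functions. The boxes
$$
\{\phi_1\le c\}\times\{\phi_2\ge c\},\qquad \{\phi_1\ge c\}\times\{\phi_2\le c\},\qquad c\in\R,
$$
form a sufficient family, with a constant depending only on $p$ and $q$.
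\end{lemma}

\begin{proof}
Let $N$ be the supremum in question. Take $f,g\ge0$ with $\|f\|_{L^p(\nu)}=\|g\|_{L^{q'}(\omega)}=1$.
Let $\mathfrak m$ be the sum of the images of $g^{q'}\omega$ under $\phi_1$ and of $f^p\nu$ under
$\phi_2$. Every open interval $J$ contains a point $c$ which divides it into two open intervals of
$\mathfrak m$-measure at most $\mathfrak m(J)/2$. The pairs $(x,y)$ whose values $\phi_1(x),\phi_2(y)$
lie in $J$, but not in the same one of these two intervals, belong to the two boxes determined by $c$.
They contribute at most $2N\mathfrak m(J)^{\kappa}$ to $\iint Hgf\,d\omega\,d\nu$, where
$\kappa=1/p+1/q'>1$.

Start with $J=\R$ and iterate. Generation $j$ consists of $2^j$ intervals of measure at most $2^{1-j}$.
The pairs not yet accounted for have $g^{q'}\omega\times f^p\nu$-measure at most $2^j4^{1-j}$, which
tends to $0$. Hence the integral is at most $2N\sum_j2^j2^{(1-j)\kappa}\lesssim N$.
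\end{proof}

The lemma can be applied again to $H\one_{A\times B}$, with new functions depending on the box. Thus
a bounded number of such refinements, and of subdivisions into boundedly many boxes, leads to a
sufficient family.

We say that a finite function $F\ge0$ \emph{splits} on a box if either $F\equiv0$ there, or
$u\otimes v\le F\le C\,u\otimes v$ there with strictly positive $u,v$. We call $F$ \emph{tame} if the
boxes on which it splits, with a fixed $C$, form a sufficient family. Splitting passes to smaller
boxes, so finitely many tame functions split simultaneously on a sufficient family.

\begin{lemma}\label{lem:tame}
Nonnegative functions of one variable are tame, and so are $(\phi_1(x)-\phi_2(y))_\pm$. Tameness is
preserved by products, sums, maxima, minima, real powers of strictly positive functions, the operation
$F\mapsto\log(e+F)$, and passage to a comparable function.
\end{lemma}

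\begin{proof}
The claims about functions of one variable, products, powers and comparable functions are immediate.
Suppose that $F_i\simeq u_i\otimes v_i>0$ on a box, $i=1,2$. Lemma \ref{lem:CK} with $\phi_1=u_1/u_2$
and $\phi_2=v_2/v_1$ gives smaller boxes on which one of the two products dominates the other
everywhere. This settles sums, maxima and minima. On the boxes of Lemma \ref{lem:CK}, the function
$(\phi_1-\phi_2)_\pm$ either vanishes or equals $|\phi_1-c|+|\phi_2-c|$, so it is tame. Finally,
$\log(e+u\otimes v)\simeq1+(\log u(x)+\log v(y))_+$.
\end{proof}

\begin{propo}\label{pro:split}
Consider the Laguerre setting with any $d$, or the Hermite setting with $d\le2$. The one-point boxes,
together with the boxes on which $\A\simeq u\otimes v>0$ with fixed constants, form a sufficient family.
\end{propo}

\begin{proof}
By Lemma \ref{lem:tame} the functions $a$, $b$ and $S$ are tame. A nonempty box on which $a\equiv0$
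is a single point, so we may work on boxes where $a>0$.

In the Laguerre setting $P=\sum x_iy_i$ is positive and tame. In the Hermite setting with $d=1$, the
functions $P_\pm$ are obviously tame. For $d=2$ write $P=|x||y|\cos(\vartheta-\vartheta')$ with polar
angles in $[0,2\pi)$. Each of $(\cos(\vartheta-\vartheta'))_\pm$ is comparable to a finite sum of terms
$\min\{(\vartheta-\vartheta'-c)_+,(\vartheta-\vartheta'-c-\pi)_-\}$, so $P_\pm$ are tame again.

On a box where $P_-$ splits, $\rho$ is given by a single formula. Hence $\rho$ is tame. Comparing
$\rho$ with $1$, as in the last proof, we may assume that $\rho\gtrsim1$ on the whole box or that
$\rho\lesssim1$ on the whole box.

In the first case we use Proposition \ref{pro:ker}(i), the relation
$\log(1+F)\simeq\min(1,F)\log(e+F)$ and Lemma \ref{lem:tame}.

In the second case we use Proposition \ref{pro:ker}(ii). We may assume that $\tau_1,\tau_2$ and (in the
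Laguerre setting) the $x_iy_i$ split, and that the products comparable to them are ordered in the same
way throughout the box. Between two consecutive ones, the integrand is comparable to a fixed product of
powers of $t$ and of the $x_iy_i$. By \eqref{V} and $\tau_2\ge2\tau_1$, each of the resulting intervals
may be enlarged so that the ratio of its endpoints is at least $2$. Thus the integral is comparable to
a sum of at most $d+1$ terms. Each term is a product of powers of $\tau_1,\tau_2,x_iy_i$, possibly
multiplied by $\log(e+F)$ with $F$ a quotient of two of them. Lemma \ref{lem:tame} applies once more.
\end{proof}

\section{Planarity principle}\label{sec:plan}

\begin{theor}\label{thm:PP}
Let $X\subset\R^2$, and let $\rho$ be a metric on $X$ which induces the usual topology and for which any
two points are joined by a geodesic. Then
$$
\|e^{-\rho}\|\simeq\sup_{z\in X}
\big\|e^{-\rho(\cdot,z)}\big\|_{L^q(\omega)}\big\|e^{-\rho(z,\cdot)}\big\|_{L^{p'}(\nu)},
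$$
with constants depending only on $p$ and $q$.
\end{theor}

The lower bound is the triangle inequality. For the upper bound we first change the formulation.
Partition $X$ into countably many sets of $\rho$-diameter at most $1$. By monotone convergence we may
assume that $\omega$ and $\nu$ are finite and carried by finitely many of these sets. Moving the mass of
each set to one of its points changes both sides by bounded factors. So let $\omega,\nu$ be finitely
supported.

Take $f,g\ge0$ with $\|f\|_{L^p(\nu)}=\|g\|_{L^{q'}(\omega)}=1$, and discard the atoms at which they
vanish. Define the probability measures $\lambda_1=g^{q'}\omega$, $\lambda_2=f^p\nu$ and
$\lambda=\lambda_1\times\lambda_2$. Put $\varphi=(1-q')\log g$, $\psi=(1-p)\log f$ and
$$
L(x,y)=\varphi(x)+\psi(y)-\rho(x,y).
$$
Then, for all $u$ and $v$,
\begin{equation}\label{prob}
\begin{gathered}
\iint e^{-\rho}gf\,d\omega\,d\nu=\int e^L\,d\lambda,\\
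\|ue^\varphi\|_{L^q(\lambda_1)}=\|u\|_{L^q(\omega)},\qquad
\|ve^\psi\|_{L^{p'}(\lambda_2)}=\|v\|_{L^{p'}(\nu)}.
\end{gathered}
\end{equation}
Define $\theta$ by $1/\theta=1/q+1/p'$. Since $p<q$, we have $\theta>1$. By \eqref{prob} and homogeneity,
Theorem \ref{thm:PP} follows from the next estimate.

\begin{propo}\label{pro:tail}
Let $\lambda_1,\lambda_2$ be finitely supported probability measures on $X$, and let $\varphi,\psi$ be
real functions such that
\begin{equation}\label{hyp}
\big\|e^{\varphi-\rho(\cdot,z)}\big\|_{L^q(\lambda_1)}
\big\|e^{\psi-\rho(z,\cdot)}\big\|_{L^{p'}(\lambda_2)}\le1,\qquad z\in X.
\end{equation}
Then $\lambda\{L\ge l\}\le Ce^{-\theta l}$ for all $l\in\R$, with $C$ depending only on $p$ and $q$.
\end{propo}

\begin{proof}
Let $C_N$ be the best constant for all data in which each measure has at most $N$ atoms. If $L(x,y)\ge l$,
then \eqref{hyp} with $z=x$ gives $\lambda_1(\{x\})^{1/q}\lambda_2(\{y\})^{1/p'}\le e^{-l}$. As
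$\theta\le\min(q,p')$, this implies $\lambda(\{(x,y)\})\le e^{-\theta l}$. Thus $C_N\le N^2$, and we must
bound $C_N$ independently of $N$.

Fix $l$ and put $\delta=e^{-\theta l}$. Condition \eqref{hyp} remains true if $\lambda_1$ is replaced by
its normalized restriction to a set $A$, and $\varphi$ by $\varphi+\frac1q\log\lambda_1(A)$. The same goes
for $\lambda_2$. Consequently,
\begin{equation}\label{small}
\begin{aligned}
\lambda\{L\ge l,\ x\in A\}&\le C_N\delta\,\lambda_1(A)^{1-\theta/q},\\
\lambda\{L\ge l,\ y\in B\}&\le C_N\delta\,\lambda_2(B)^{1-\theta/p'},
\end{aligned}
\end{equation}
and both exponents are positive.

\emph{Step 1: a marked point on each geodesic.} For each pair $(x,y)$ of atoms fix a geodesic
$\gamma_{xy}$ from $x$ to $y$. Let $\Phi(z)$ be the logarithm of the first factor in \eqref{hyp}, and set
$$
e_x(z)=\varphi(x)-\rho(x,z)-\Phi(z),\qquad e^*_y(z)=\psi(y)-\rho(z,y)+\Phi(z).
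$$
These functions are continuous in $z$, and
\begin{equation}\label{sum}
e_x(z)+e_y^*(z)\le L(x,y),\qquad\text{with equality for } z\in\gamma_{xy}.
\end{equation}
By \eqref{hyp} and Chebyshev's inequality, for every $z\in X$ and $t\in\R$,
\begin{equation}\label{cheb}
\lambda_1\{x:e_x(z)\ge t\}\le e^{-qt},\qquad \lambda_2\{y:e_y^*(z)\ge t\}\le e^{-p't}.
\end{equation}
Put $l_1=\theta l/q$ and $l_2=\theta l/p'$. Then $l_1+l_2=l$ and $e^{-ql_1}=e^{-p'l_2}=\delta$.

By \eqref{cheb}, the pairs with $e_x(y)\ge l_1$ or $e_y^*(x)\ge l_2$ have measure at most $2\delta$. For any
other pair with $L(x,y)\ge l$ we have $e_x(y)<l_1<e_x(x)$, by \eqref{sum}. Hence there is a point
$z_{xy}\in\gamma_{xy}$ such that
\begin{equation}\label{mark}
e_x(z_{xy})=l_1,\qquad e_y^*(z_{xy})\ge l_2 .
\end{equation}

\emph{Step 2: removal of exceptional points.} Let $s\ge1$ and $0<\eta<1$ be constants to be chosen, and put
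$$
M=8e^{s\max(q,p')}+8C_Ne^{-\theta s}/\eta,\qquad n=\lfloor1/(M\delta)\rfloor .
$$
If $n=0$, then trivially $\lambda\{L\ge l\}\le M\delta$. Assume that $n\ge1$, so that $1/n\le2M\delta$. Let
\begin{align*}
A&=\big\{x:\lambda_2\{y:L(x,y)>l+s\}>1/(8n)\big\},\\
B&=\big\{y:\lambda_1\{x:L(x,y)>l+s\}>1/(8n)\big\}.
\end{align*}
Since $\lambda\{L>l+s\}\le C_N\delta e^{-\theta s}$, both sets have measure at most
$8nC_N\delta e^{-\theta s}\le\eta$. Let $\Gamma$ consist of the pairs $(x,y)$ with $L(x,y)\ge l$,
$x\notin A$, $y\notin B$, for which a point $z_{xy}$ was defined. By \eqref{small},
\begin{equation}\label{red}
\lambda\{L\ge l\}\le2\delta+C_N\delta\big(\eta^{1-\theta/q}+\eta^{1-\theta/p'}\big)+\lambda(\Gamma).
\end{equation}

\emph{Step 3: a random planar graph.} Choose independently $x_1,\dots,x_n$ with law $\lambda_1$ and
$y_1,\dots,y_n$ with law $\lambda_2$. Form a bipartite graph on these $2n$ labelled vertices. We join $x_i$
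to $y_j$ if $(x_i,y_j)\in\Gamma$ and if, with $z=z_{x_iy_j}$, for all $i'\ne i$ and $j'\ne j$,
\begin{gather}
L(x_{i'},y_j)\le l+s,\qquad L(x_i,y_{j'})\le l+s,\label{c1}\\
e_{x_{i'}}(z)<l_1-s,\qquad e^*_{y_{j'}}(z)<l_2-s.\label{c2}
\end{gather}
Given $(x_i,y_j)\in\Gamma$, each of these four families of conditions fails with probability at most $1/8$.
For \eqref{c1} this holds because $y_j\notin B$ and $x_i\notin A$. For \eqref{c2} it follows from
\eqref{cheb} and $n\delta e^{s\max(q,p')}\le1/8$. So the expected number of edges is at least
$n^2\lambda(\Gamma)/2$.

We claim that the geodesics of two edges without a common vertex are disjoint. Suppose that $(x,y)$ and
$(x',y')$ are such edges, and that $w\in\gamma_{xy}\cap\gamma_{x'y'}$. By \eqref{sum} and \eqref{c1},
$$
e_{x'}(w)+e^*_{y'}(w)\ge l,\qquad e_x(w)+e^*_{y'}(w)\le l+s,\qquad e_{x'}(w)+e^*_y(w)\le l+s.
$$
Therefore $e_{x'}(w)\ge e_x(w)-s$ and $e^*_{y'}(w)\ge e^*_y(w)-s$. Let $z=z_{xy}$. If $w$ lies on
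$\gamma_{xy}$ between $x$ and $z$, then $\rho(x,z)=\rho(x,w)+\rho(w,z)$, while
$\rho(x',z)\le\rho(x',w)+\rho(w,z)$. Hence
$$
e_{x'}(z)-e_x(z)\ge e_{x'}(w)-e_x(w)\ge-s.
$$
In view of \eqref{mark}, this contradicts \eqref{c2}. If $w$ lies between $z$ and $y$, we get in the same
way $e^*_{y'}(z)\ge e^*_y(z)-s\ge l_2-s$, again contradicting \eqref{c2}. The claim follows.

Disjoint geodesics are at a positive distance from each other. A small perturbation therefore gives a drawing
of the graph in general position, in which edges without a common vertex do not meet. By the Hanani-Tutte
theorem \cite{T}, a graph with such a drawing is planar. So it has at most $6n$ edges, and
$$
\lambda(\Gamma)\le12/n\le24M\delta .
$$

\emph{Step 4: conclusion.} Insert this in \eqref{red} and take the supremum over $l$ and over the data. We get
$$
C_N\le2+192\,e^{s\max(q,p')}
+C_N\big(\eta^{1-\theta/q}+\eta^{1-\theta/p'}+192\,e^{-\theta s}/\eta\big).
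$$
Choose first $\eta$ and then $s$, depending only on $p$ and $q$, so that the last bracket is at most $1/2$.
Since $C_N$ is finite, the desired bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $N$ denote the right-hand side of \eqref{zform}. The triangle inequality gives $N\le[\K]\le\|\K\|$.
By Proposition \ref{pro:split}, it remains to bound $\|\K\one_{A\times B}\|$ for two kinds of boxes.
A one-point box $\{(x,y)\}$ contributes at most $N$, as we see by taking $z=x$. If
$u\otimes v\le\A\lesssim u\otimes v$ on $A\times B$, apply Theorem \ref{thm:PP} with the measures
$u^q\one_A\,\omega$ and $v^{p'}\one_B\,\nu$. This gives
$$
\|\K\one_{A\times B}\|\lesssim\sup_z\big\|u\one_Ae^{-\rho(\cdot,z)}\big\|_{L^q(\omega)}
\big\|v\one_Be^{-\rho(z,\cdot)}\big\|_{L^{p'}(\nu)}\le N. \qedhere
$$
\end{proof}

\section{Higher dimensions}\label{sec:high}

We replace planarity by polynomial partitioning, in the manner of \cite{FPSSZ}. Two known facts are needed.
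Let $\widetilde\lambda$ be an absolutely continuous probability measure on $\R^D$, and let $r\ge1$. By the
Guth-Katz theorem, in the form given in \cite{G}, there is a nonzero polynomial of degree at most $r$ such that
the complement of its zero set has $O(r^D)$ connected components, called cells, each of measure $O(r^{-D})$.
By \cite{BB}, the zero set of any nonzero polynomial of degree at most $4$ meets $O(r^{D-1})$ of the cells.
The constants depend only on $D$.

\begin{proof}[Proof of Theorem \ref{thm:high}]
By Proposition \ref{pro:split} and a change of measures, as in the last proof, it is enough to show that
$\|e^{-\rho}\|\lesssim[e^{-\rho}]$ for all measures on $\R^d_+$. The kernel is symmetric, and
$$
q/p-p'/q'=(q-p')(1/p-1/q).
$$
So by duality we may assume that $q\ge p'$ and $q>Dp$, where $D=d+1$. Since $\rho$ is uniformly continuous
on compact sets, we may also assume that the measures are finitely supported. Normalize so that
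$[e^{-\rho}]=1$, and use the notation of \eqref{prob}.

If $L\ge l$ on a box $A\times B$, then $(e^{l-\varphi}\one_A)\otimes(e^{-\psi}\one_B)\le e^{-\rho}$. Hence
\begin{equation}\label{bic}
\lambda_1(A)^{1/q}\lambda_2(B)^{1/p'}\le e^{-l}.
\end{equation}
For an atom $y$ of $\lambda_2$, define on $\R^D$ the continuous function
$$
L_y(x,t)=t+\psi(y)-\tfrac12|x-y||x+y| .
$$
Spread the mass of each atom $x$ of $\lambda_1$ uniformly over a ball centred at $(x,\varphi(x))$, so small that
$|L_y-L(x,y)|\le1$ on it for all atoms $y$. Let $\widetilde\lambda$ be the resulting measure, and partition it
as above.

Fix $l\ge0$. The surface $\{L_y=l-1\}$ lies in the zero set of a polynomial of degree $4$. Thus the cells
that meet it have total measure $O(1/r)$. Any other cell which meets $\{L_y\ge l-1\}$ is contained in this set.
For a cell $O$ of positive measure, let $B_O$ be the set of atoms $y$ with $L_y\ge l-1$ on $O$, and let $A_O$ be
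the set of atoms $x$ whose balls meet $O$. Then $L\ge l-2$ on $A_O\times B_O$, and
$\lambda_1(A_O)\ge\widetilde\lambda(O)$. Using \eqref{bic} and $p'\le q$, we obtain
\begin{align*}
\lambda\{L\ge l\}&\lesssim\frac1r+\sum_O\widetilde\lambda(O)\lambda_2(B_O)
\lesssim\frac1r+e^{-p'l}\sum_O\widetilde\lambda(O)^{1-p'/q}\\
&\lesssim\frac1r+e^{-p'l}r^{Dp'/q}.
\end{align*}
Take $r=e^{\theta'l}$, where $1/\theta'=1/p'+D/q$. This gives $\lambda\{L\ge l\}\lesssim e^{-\theta'l}$.
The assumption $q>Dp$ means that $\theta'>1$, and so $\int e^Ld\lambda\lesssim1$.
\end{proof}

The counterexample is built from a version of Elekes' grid \cite{E}. Squaring the incidence equation, in order
to turn incidences into contacts with supporting hyperplanes, is a known device, see \cite{CH}.

\begin{proof}[Proof of Theorem \ref{thm:neg}]
\emph{Step 1: a finite model.} For a large integer $n$ let $\lambda_1,\lambda_2$ be the uniform probability
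measures on
$$
X_0=\{1,\dots,n\}^m\times\{1,\dots,mn^2\},\qquad Y_0=\{1,\dots,n\}^m\times\{1,\dots,2mn^2\}.
$$
For $(\xi,s)\in X_0$ and $(\eta,t)\in Y_0$ put $Q=\langle\xi,\eta\rangle+s-t$, and let $Z=\{Q=0\}$. Each triple
$\xi,s,\eta$ determines one admissible $t$, so $Z$ has measure $1/(2mn^2)$.

Let $A\times B\subset Z$ be nonempty. Then $s$ is determined by $\xi$ on $A$, and $t$ by $\eta$ on $B$. Moreover,
$\langle\xi-\xi',\eta-\eta'\rangle=0$ for any two points of $A$ and any two points of $B$. So for some
$0\le k\le m$ the vectors $\xi$ and $\eta$ lie in affine subspaces of dimensions $k$ and $m-k$. These contain at
most $n^k$ and $n^{m-k}$ grid points, respectively. Therefore
$$
\lambda_1(A)^{1/q}\lambda_2(B)^{1/p'}\le n^{-(m+2-k)/q-(k+2)/p'}\le n^{-2-\epsilon}
$$
for some $\epsilon>0$ independent of $n$. Indeed, the exponent is affine in $k$, and it is below $-2$ at $k=0$
and $k=m$ precisely because $\chi<1+m/2$.

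Consider the kernel $H=\exp(-\frac43M^2Q^2)$, with $M$ so large that $\one_Z\le H\le\one_Z+n^{-6}$. Testing on
constants gives $\|H\|\ge1/(2mn^2)$. If $u\otimes v\le H$ is not identically zero, we may assume that
$\max u=\max v\le1$. The box $\{u>n^{-3}\}\times\{v>n^{-3}\}$ is contained in $Z$. It follows that
$[H]\le n^{-2-\epsilon}+3n^{-3}$. Thus $\|H\|/[H]\to\infty$ as $n\to\infty$.

\emph{Step 2: embedding the model.} We can write
$$
-Q^2=\langle\Phi(\xi,s),\Psi(\eta,t)\rangle-s^2-t^2,
$$
where $\Phi$ has the coordinates $\xi_i\xi_j$ ($i\le j$), $s\xi_i$, $\xi_i$ and $s$. There are
$1+m(m+5)/2\le d-1$ of them, and both $\Phi$ and $\Psi$ are injective. Let $\mathbf e=d^{-1/2}(1,\dots,1)$, and
regard $\Phi,\Psi$ as vectors orthogonal to $\mathbf e$. For large $R$, embed $X_0$ and $Y_0$ in $\R^d_+$ by
$$
x=R\mathbf e+M\Phi,\qquad y=2R\mathbf e+M\Psi .
$$
From $\rho=\sqrt{S^2-P^2}$ we get, as $R\to\infty$,
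$$
\rho(x,y)=\tfrac32R^2+M^2\Big(\tfrac56\big(|\Phi|^2+|\Psi|^2\big)-\tfrac43\langle\Phi,\Psi\rangle\Big)+o(1).
$$
By Proposition \ref{pro:ker}(i), $\A(x,y)\simeq R^{\beta}$ for a fixed real $\beta$. Hence
$$
\K(x,y)\simeq R^\beta e^{-3R^2/2}\,u_0(\xi,s)\,v_0(\eta,t)\,H .
$$
Here $u_0,v_0>0$ do not depend on $R$, and the implied constants do not depend on $n$ or $M$ once $R$ is large
enough.

Given $j\ge1$, choose $n$ large, put the measure $u_0^{-q}\lambda_1$ on the points $x$, and put a suitable
multiple of $(R^{-\beta}e^{3R^2/2}/v_0)^{p'}\lambda_2$ on the points $y$. For every large $R=R_j$ we obtain
finitely supported measures $\omega_j,\nu_j$ with
$$
[\K]_{\omega_j,\nu_j}\le2^{-j},\qquad\|\K\|_{\omega_j,\nu_j}\ge j .
$$
As $R_j\to\infty$, the total masses satisfy $|\omega_j|=O(1)$ and $|\nu_j|^{1/p'}=e^{(3/2+o(1))R_j^2}$.

\emph{Step 3: gluing.} Choose the $R_j$ inductively. Let $i<j$ and let $R_j\to\infty$. Between the supports of
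$\omega_i$ and $\nu_j$ we have $\rho=(2+o(1))R_j^2$. Between those of $\omega_j$ and $\nu_i$ we have
$\rho=(\frac12+o(1))R_j^2$. In both cases $\A$ is at most a power of $R_j$. So for large $R_j$ both
$[\K]_{\omega_i,\nu_j}$ and $[\K]_{\omega_j,\nu_i}$ are at most $4^{-j}$. For $\omega=\sum\omega_j$ and
$\nu=\sum\nu_j$ we conclude that $\|\K\|=\infty$, whereas $[\K]\le\sum_{i,j}[\K]_{\omega_i,\nu_j}<\infty$.
\end{proof}

\section{Final observations and remarks}\label{sec:final}

Only a small part of the minorants in \eqref{zform} is used in the proof. Lemma \ref{lem:CK} is applied a
bounded number of times, and each application introduces one real parameter. So the supremum may be restricted to
finitely many families of piecewise elementary functions, each depending on finitely many real parameters.

For Bessel potentials the list is short, and we obtain a direct counterpart of Theorem \ref{thm:GK}. Let
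$\kappa(|x-y|)$ be the kernel of $(\mathrm{Id}-\Delta)^{-\sigma}$ in $\R^2$. The function $\kappa$ is decreasing,
and $\A_0(r)=e^r\kappa(r)$ is comparable to $r^{\sigma-3/2}$ for $r\ge1$. For $r\le1$ it is comparable to
$r^{2\sigma-2}$, $\log(e+1/r)$ or $1$, according as $\sigma<1$, $\sigma=1$ or $\sigma>1$; see \cite{AS}.

\begin{propo}\label{pro:bes}
Let $\sigma>0$ and $1<p<q<\infty$. The two-weight norm of the Bessel potential in $\R^2$ is comparable to
$N_1+N_2$, where
$$
N_1=\sup_{z\in\R^2,\,r\ge0}\bigg(\int_{|x-z|\le r}e^{-q|x-z|}d\omega(x)\bigg)^{1/q}
\bigg(\int_{|y-z|\ge r}\kappa(|y-z|)^{p'}d\nu(y)\bigg)^{1/p'}
$$
and $N_2$ is obtained by interchanging $(\omega,q)$ and $(\nu,p')$.
\end{propo}

\begin{proof}
Put $K_z(x,y)=\kappa(|x-z|+|z-y|)\le\kappa(|x-y|)$. If $|x-z|\le r\le|y-z|$, then
$K_z(x,y)\simeq e^{-|x-z|}\kappa(|y-z|)$. By Lemma \ref{lem:CK}, $\sup_z\|K_z\|\simeq N_1+N_2$. This gives the
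lower bound.

For the upper bound, apply Lemma \ref{lem:CK} to each coordinate and then use Lemma \ref{lem:tame}. One-point boxes
on the diagonal are controlled by $\sup_z\|K_z\|$. On each of the remaining boxes, $\A_0(|x-y|)$ splits and
$|x-y|\simeq|x-c|+|c-y|$ for some $c\in\R^2$. By Theorem \ref{thm:PP}, it is enough to estimate on such a box the
kernels
$$
\A_0(|x-y|)\,e^{-|x-z|-|z-y|},\qquad z\in\R^2 .
$$
If $|x-z|+|z-y|\le|x-c|+|c-y|$, then $|x-z|+|z-y|\simeq|x-y|$, and the kernel is comparable to $K_z$. Otherwise it
is $\lesssim K_c$.
\end{proof}

The planarity principle also applies to the Laplace transform on the line. Given finitely supported measures on
$\R$, place them at the points $(\sqrt R\,x,0)$ and $(\sqrt R\,y,R)$ of the Euclidean plane. The distance between
these points is $R+(x-y)^2/2+o(1)$ as $R\to\infty$. Hence Theorem \ref{thm:PP} gives $\|K\|\simeq[K]$ for
$K=e^{-(x-y)^2/2}$, and discretization extends this to all measures. After a reflection and a change of measures,
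the same holds for $K=e^{-xy}$. The maximal minorants of this kernel are $e^{-\varphi}\otimes e^{-\varphi^*}$,
where $\varphi$ is convex and $\varphi^*$ is its Legendre transform. So for $p<q$ the Laplace transform satisfies
\eqref{two} if and only if the following weighted inequality of Blaschke-Santal\'o type holds:
$$
\sup_\varphi\|e^{-\varphi}\|_{L^q(\omega)}\|e^{-\varphi^*}\|_{L^{p'}(\nu)}<\infty .
$$

Several cases remain open. We do not treat $p\ge q$; for $p=q$, conditions of Muckenhoupt type are insufficient
already for Riesz potentials, see \cite{SW}. In dimensions $3$ and $4$ we do not know whether the criterion holds
for all $p<q$. For $d\ge5$ there is a gap between the threshold $d+1$ of Theorem \ref{thm:high} and the threshold
of order $\sqrt d$ of Theorem \ref{thm:neg}. Finally, Theorem \ref{thm:high} is proved only in the Laguerre
setting, because the proof of Proposition \ref{pro:split} does not handle the factors $\langle x,y\rangle_\pm$ on
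the whole of $\R^d$ when $d\ge3$.

\end{document}
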